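# Chiral Lagrangians with vector meson nonet to all orders in three representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complete and independent set of single-vector-meson vertices is constructed at every chiral order, simultaneously in the vector-field, tensor-field and hidden local symmetry representations. The construction extends to any number of vector mesons, except for two classes of vertices, and a character formula counts the single-vector terms. For three flavors, the next-to-next-to-leading order tensor-field Lagrangian has 1579 independent terms, rather than the 2172 reported previously. The vector-field Lagrangian has 229 terms at next-to-leading order and 7102 at next-to-next-to-leading order. Finally, the low-energy constants of the three representations are put in one-to-one correspondence, at all orders and for all numbers of vector mesons.

## I. Introduction

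At low energies, quantum chromodynamics is described by chiral perturbation theory (ChPT) [1]. Its Lagrangian contains all interactions allowed by the symmetries, ordered in powers of a small momentum $p$. Each independent interaction carries one low-energy constant (LEC), so a nonredundant list of terms is needed before the LECs can be fitted or compared.

Vector mesons can be added in the vector-field, the antisymmetric tensor-field, or the hidden local symmetry (HLS) representation [2–5]. Next-to-leading order (NLO) tensor-field terms were listed in Refs. [6,7].

The most extensive lists are the computer-generated ones of Guo, Yang and Jiang [8], which extend their octet results [9] to the nonet. They reach NLO in the vector-field representation and next-to-next-to-leading order (NNLO) in the other two. In the vector-field and tensor-field cases they cover single-vector-meson vertices.

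The relations among the representations have a long history [3,5,10–12]. Birse [12] argued that they are equivalent in general. Kampf, Novotný and Trnka [13] gave explicit transformations for interactions at most quadratic in the resonance field, and introduced the first-order formalism that we use below. These transformations act on general, redundant Lagrangians. Reference [8] found no one-to-one correspondence between the independent LECs, and left the full equivalence open.

In this paper we obtain three results.

1. One set of labels gives a complete and independent basis at all orders in all three representations (Theorem 1 and Table I).
2. The numbers of terms are evaluated through NNLO (Table II). They confirm the NLO tensor-field numbers of Ref. [8], correct its NNLO tensor-field and normal NLO vector-field numbers, and give the NNLO vector-field numbers for the first time.
3. The independent LECs of the three representations are related by a triangular bijection (Theorem 2).

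Several ideas are taken from the Hilbert series literature. Counting operators by representatives modulo total derivatives, and by characters, follows Ref. [14]. The treatment of parity and charge conjugation follows Refs. [14,15]. The splitting of a massive vector field into transverse and longitudinal towers appears in Ref. [16]. Like Ref. [8], we work at tree level.

Section II treats the pseudoscalar mesons and the sources, and Secs. III–V treat the three representations. Section VI counts the terms, Sec. VII relates the LECs, and Sec. VIII concludes. The Appendix tabulates the traces used in the counting.

## II. Mesons in chiral perturbation theory

### A. Building blocks

We follow the conventions of Ref. [8], with sources $v_\mu,a_\mu,s,p$ and $N_f=2$ or $3$. The source $a_\mu$ is traceless. As in the single-vector tables of that paper, $v_\mu$ is traceless for $N_f=3$ and has a trace for $N_f=2$.

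The usual blocks are $u_\mu=\mathcal O(p)$ and $f_\pm^{\mu\nu},\chi_\pm=\mathcal O(p^2)$. Each covariant derivative adds one order, and

$$
f_-^{\mu\nu}=\nabla^\nu u^\mu-\nabla^\mu u^\nu,\qquad [\nabla_\mu,\nabla_\nu]X=[\Gamma_{\mu\nu},X],\qquad \Gamma_{\mu\nu}=\tfrac14[u_\mu,u_\nu]-\tfrac i2f_{+\mu\nu}. \tag{1}
$$

The leading-order (LO) equation of motion (EOM) is

$$
E_u\equiv\nabla^\mu u_\mu-\tfrac i2\big(\chi_--\langle\chi_-\rangle/N_f\big)=0. \tag{2}
$$

We use Eq. (1) to eliminate $f_-$. Contrary to the usual choice, we use Eq. (2) to eliminate the traceless part of $\chi_-$. This leaves four *background blocks*,

$$
u_\mu,\qquad f\equiv f_+,\qquad \chi\equiv\chi_+,\qquad \eta\equiv\langle\chi_-\rangle .
$$

In the gauge $U=1$ one has $u_\mu=2a_\mu$, $\Gamma_\mu=-iv_\mu$, $\chi=4B_0s$ and $\eta=4iB_0\langle p\rangle$. The blocks are therefore unconstrained, apart from the Bianchi identity for $f$.

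Under parity, $u$ and $\eta$ acquire an extra sign. Under charge conjugation all blocks are transposed, and $f$ and the vector meson field also change sign.

The *content* of a term is the list $(n_u,n_f,n_\chi,n_\eta)$ of its background blocks. A term is normal if $n_u+n_\eta$ is even and anomalous if it is odd. We call a content *regular* unless it is empty or consists of a single $f$.

### B. Independent terms

The *degree* of a term is its total number of blocks, including vector mesons. A commutator of derivatives raises the degree. To *linearize* is to drop terms of higher degree, so that derivatives commute and $\partial_{[\lambda}f_{\mu\nu]}=0$. We work with Lorentz and flavor components throughout, so the Schouten and Cayley–Hamilton relations hold automatically.

Consider invariant terms modulo total derivatives and the LO EOMs. A set of terms is:

- *complete* if every term is a combination of its members, with finitely many in each degree;
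- *independent* if no nontrivial combination vanishes;
- *minimal* if every linearized term of order $p^d$ is a combination of members of order at most $p^d$.

The number of members of a given order is the same for all sets with these three properties. This is the number sought in Ref. [8], where a term with $\nabla^2$ acting on the vector meson is discarded because it reduces to a lower order.

### C. Total derivatives

Let $R$ be the polynomial ring in $\partial_\mu$. Let $\mathcal M$ be the space of linearized background products of a fixed content, with all indices open. The ring $R$ acts on $\mathcal M$ by the Leibniz rule.

**Lemma 1.** For a regular content, $\mathcal M$ is a free $R$-module.

*Proof.* The derivatives of $u$, $\chi$ or $\eta$ span a free module. The derivatives of one flavor component of $f$ span a module $N$. The Koszul complex gives the exact sequences

$$
0\to R\otimes\Lambda^4\to R\otimes\Lambda^3\to R\otimes\Lambda^2\to N\to0,\qquad
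0\to N\to R\otimes\Lambda^1\to R\to\mathbb C\to0, \tag{3}
$$

where $\Lambda^i$ denotes antisymmetric Lorentz tensors of rank $i$. The first sequence expresses the Bianchi identity, and the second expresses $f$ through its potential.

A product with one free factor is free, because the derivatives on that factor can be traded uniquely for total derivatives. Tensoring the second sequence with $N$ over $\mathbb C$ therefore shows that $N\otimes N$ is a second syzygy of $N$. By the first sequence, $N$ has projective dimension at most two, so $N\otimes N$ is projective.

Graded projective $R$-modules are free [17]. Hence every product of regular content is free before symmetrization. Symmetrizing identical blocks selects a graded direct summand, which is again free. ∎

Thus $\mathcal M=R\otimes B$, where $B$ is any graded complement of the total derivatives. We choose $B$ invariant under the symmetries and call its elements *primaries*.

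If the content includes $u$, $\chi$ or $\eta$, there is a simple choice. Pick one such species and allow only differences of derivatives among its copies, with arbitrary derivatives on all other blocks.

## III. Vector-field representation

### A. Building blocks and transformation properties

The nonet $V_\mu$ is of order $p^0$. With $\hat V_{\mu\nu}=\nabla_\mu V_\nu-\nabla_\nu V_\mu$,

$$
\mathcal L_V=-\tfrac14\langle\hat V_{\mu\nu}\hat V^{\mu\nu}\rangle+\tfrac12M^2\langle V_\mu V^\mu\rangle,\qquad
E_V^\nu\equiv\nabla_\mu\hat V^{\mu\nu}+M^2V^\nu=0, \tag{4}
$$

where $M\ne0$. A separate singlet mass would not change the arguments, because $\nabla$ does not mix the singlet with the traceless part.

Write $[a,b]$ for the Lorentz representation $(a/2,b/2)$. We define longitudinal and transverse multiplets as follows:

- $L_j$, for $j\ge1$, is the symmetric traceless part $[j,j]$ of $\nabla^{j-1}V$.
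- $T_j$, for $j\ge0$, is the part $[j+2,j]\oplus[j,j+2]$ of $\nabla^j\hat V$.

**Lemma 2.** Modulo the linearized EOM, the derivatives of $V$ span $\mathcal V=\bigoplus_{j\ge1}L_j\oplus\bigoplus_{j\ge0}T_j$. Those with at most $r$ derivatives span the $L_j$ with $j-1\le r$ and the $T_j$ with $j+1\le r$. The components of these multiplets are linearly independent on plane waves.

*Proof.* The EOM is equivalent to $\Box V=-M^2V$ and $\partial\cdot V=0$. Every trace of $\partial^rV$ therefore vanishes or has fewer derivatives. The traceless part is $L_{r+1}\oplus T_{r-1}$, where $T_{-1}=0$.

Each irreducible part is nonzero on a generic plane wave. These parts are inequivalent Lorentz representations, so they are independent. ∎

### B. Constraint relations

**Theorem 1.** For each $k\ge1$ and each regular content, choose a Hermitian basis of the Lorentz-, flavor-, $P$- and $C$-invariant elements of

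$$
\mathrm{Sym}^k\mathcal V\otimes B . \tag{5}
$$

Choose each element to have definite multiplets and a definite order, and replace $\partial$ by $\nabla$. These terms form a complete, independent and minimal set for the vertices with $k$ vector mesons and regular content.

For $k=1$, all vertices are covered after adding $\langle\hat V^{\mu\nu}f_{\mu\nu}\rangle$ and, for $N_f=2$, $\langle\hat V^{\mu\nu}\rangle\langle f_{\mu\nu}\rangle$.

*Proof of completeness and minimality.* By Lemmas 1 and 2, a linearized term is a unique sum of products $J\,\partial^rb$, with $J\in\mathrm{Sym}^k\mathcal V$ and $b\in B$. Define

$$
\pi(J\,\partial^rb)=\big[(-\partial)^rJ\big]\,b .
$$

This map annihilates total derivatives, and it changes a term only by a total derivative. It is the identity on the space (5), commutes with the symmetries, and does not raise the order.

Hence the space (5) is exactly the linearized quotient, and minimality follows. The terms dropped in linearizing have the same $k$, higher degree and regular content. Induction on the degree gives completeness.

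For $k=1$, an empty content gives nothing, because $\mathcal V$ contains no scalar. With a single $f$, move all derivatives onto $V$. Only $T_0$ has the Lorentz type of $f$, and parity leaves the stated terms.

*Proof of independence.* We must exclude relations that are invisible at the linearized level. Suppose that a combination $X$ of the chosen terms satisfies

$$
X=\partial_\mu K^\mu+\langle E_V^\mu Y_\mu\rangle+\langle E_uY\rangle . \tag{6}
$$

Since $E_V$ is linear in $V$, we may fix $k$. Let $n$ be the lowest degree present in $X$.

Set $U=1$ and solve $E_u=0$ for the traceless part of the source $p$. Take the remaining sources to be a sum of $n-k$ plane waves. Solve $E_V=0$ perturbatively in these sources, starting from $k$ on-shell waves. Let the $n$ momenta sum to zero and be otherwise generic. We extract from Eq. (6) the part that is linear in every wave.

The total derivative contributes zero. The perturbative solution needs propagators at one vector meson momentum plus a nonempty sum of source momenta. These are off shell, with one exception: $k=2$ with all source momenta included.

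The exceptional contribution multiplies only the part of $Y_\mu$ that is linear in $V$ and free of background blocks. On each irreducible flavor component, this part has the form $[\alpha(\Box)g_{\mu\nu}+\beta(\Box)\partial_\mu\partial_\nu]V^\nu$. For $k=2$, $X$ has no degree-two part. The integral of $E_V\cdot Y$ must then vanish at degree two for arbitrary $V$, which forces $\alpha=\beta=0$.

The right side of Eq. (6) thus contributes nothing. Consequently the degree-$n$ part $\sum_iJ_ib_i$ of $X$ vanishes on these plane waves.

The primaries $b_i$ are independent over $R$. At generic fixed total source momentum $Q$, they are therefore independent functions of the remaining momenta and polarizations. By Lorentz covariance and homogeneity, this holds whenever $Q^2\ne0$. Hence each $J_i$ vanishes on plane waves, and Lemma 2 gives $J_i=0$.

The terms with a single $f$ have amplitudes proportional to $M^2$ times the product of the polarizations, so they are also independent. This contradicts the choice of $n$ unless $X$ is trivial. ∎

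## IV. Tensor-field representation

The field $W_{\mu\nu}$ is of order $p^0$, and

$$
\mathcal L_W=-\tfrac12\langle\nabla^\lambda W_{\lambda\mu}\nabla_\nu W^{\nu\mu}\rangle+\tfrac14M^2\langle W_{\mu\nu}W^{\mu\nu}\rangle . \tag{7}
$$

Its linearized EOM is equivalent to $(\Box+M^2)W=0$ together with $\partial_{[\lambda}W_{\mu\nu]}=0$. These are the relations used in Ref. [8].

In any background, the EOMs of Eqs. (4) and (7) are mapped into each other by the mutually inverse substitutions

$$
W_{\mu\nu}=\hat V_{\mu\nu}/M,\qquad V_\nu=-\nabla^\mu W_{\mu\nu}/M . \tag{8}
$$

Let $T_j^W$ be the part $[j+2,j]\oplus[j,j+2]$ of $\nabla^jW$. Let $L_j^W$ be the symmetric traceless part of $\nabla^{j-1}\nabla^\mu W_{\mu\nu}$. On the EOM,

$$
T_j^W=T_j/M,\qquad L_j^W=-ML_j . \tag{9}
$$

Both multiplets contain $j$ derivatives. Neither can be written with fewer, because $[a,b]$ occurs in $\partial^rW$ only if $\min(a,b)\le r$. Lemma 2 and Theorem 1 therefore hold with these new orders.

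## V. HLS representation

In the unitary gauge, $\hat\alpha_\perp=u/2$ and the hidden gauge field is $K_\mu=i\Gamma_\mu-\hat\alpha_{\parallel\mu}$. Its covariant derivative and field strength are

$$
D_\mu X=\nabla_\mu X+i[\hat\alpha_{\parallel\mu},X],\qquad
K_{\mu\nu}=i\Gamma_{\mu\nu}-\nabla_\mu\hat\alpha_{\parallel\nu}+\nabla_\nu\hat\alpha_{\parallel\mu}-i[\hat\alpha_{\parallel\mu},\hat\alpha_{\parallel\nu}] . \tag{10}
$$

We use these identities to eliminate $D$ and $K_{\mu\nu}$, and set $\hat\alpha_\parallel=gV/\sqrt2$. As is well known [5], the HLS terms then become the vector-field terms. The LO HLS Lagrangian contains $\mathcal L_V$ with $M=gF_\sigma$.

Theorem 1 applies again, with $\hat\alpha_\parallel$ counted as $\mathcal O(p)$. Table I collects the three assignments.

**Table I.** Chiral orders of the multiplets.

| Multiplet | Vector field | Tensor field | HLS |
|---|---|---|---|
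| $L_j$ | $j-1$ | $j$ | $j$ |
| $T_j$ | $j+1$ | $j$ | $j+2$ |

A basis term with $n_L$ longitudinal and $n_T$ transverse multiplets therefore has orders related by

$$
d_V=d_W+n_T-n_L,\qquad d_{\rm HLS}=d_W+2n_T . \tag{11}
$$

## VI. Results of chiral Lagrangians with vector mesons

We now set $k=1$. Let $N_T(n)$ and $N_L(n)$ be the numbers of transverse and longitudinal terms whose tensor-field order is $p^n$. Counting Lorentz indices shows that $n$ is even. By Eq. (11),

$$
N_W(n)=N_T(n)+N_L(n),\qquad N_V(n+1)=N_{\rm HLS}(n+2)=N_T(n)+N_L(n+2). \tag{12}
$$

Here $N_{\rm HLS}$ counts the terms with one $\hat\alpha_\parallel$ after Eq. (10) has been used.

### A. Counting formula

Fix a regular content and let $G=S_{n_u}\times S_{n_f}\times S_{n_\chi}\times S_{n_\eta}$. Projecting onto the $G$-invariants in Theorem 1 gives its contribution

$$
N_{T,L}(n)=\frac1{|G|}\sum_{\sigma\in G}\Lambda_n^{T,L}(\sigma)\,\Phi(\sigma). \tag{13}
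$$

Here $\Lambda$ and $\Phi$ are the traces of $\sigma$ on the allowed Lorentz and flavor structures.

**Lorentz traces.** Let $x\in O(4)$, $\tau_m=\operatorname{tr}x^m$ and $e_i=\operatorname{tr}\Lambda^ix$. By Lemma 1, the trace on the primaries, graded by order, is

$$
Z_\sigma(t,x)=\det(1-tx)\prod_{\text{cycles of }\sigma}\frac{\varphi(t^\ell,x^\ell)}{\det(1-t^\ell x^\ell)} . \tag{14}
$$

In this product $\ell$ is the length of the cycle, and $\varphi$ depends on its species:

$$
\varphi_u=t\tau_1,\qquad \varphi_\chi=\varphi_\eta=t^2,\qquad \varphi_f=t^2e_2-t^3e_3+t^4e_4 .
$$

The last expression follows from Eq. (3). With normalized Haar measures, and $[t^n]$ denoting a coefficient,

$$
\Lambda_n^T=[t^n]\sum_{j\ge0}t^j\!\int_{SO(4)}\!\mathrm{ch}_{[j+2,j]}\,Z_\sigma,\qquad
\Lambda_n^L=[t^n]\sum_{j\ge1}t^j\!\int_{O(4)}\!(\det x)^{n_u+n_\eta}\,\mathrm{ch}_{L_j}\,Z_\sigma . \tag{15}
$$

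Parity exchanges the two halves of $T_j$, so exactly one half is counted in the first formula.

These integrals are elementary. The determinants in Eq. (14) combine into $\exp[\sum_m(\mathrm{fix}\,\sigma^m-1)\tau_mt^m/m]$, where "fix" counts fixed points.

Let an overbar denote the $SU(2)$ average over eigenvalues $z^{\pm1}$. For $y=z+z^{-1}$, the odd moments vanish and $\overline{y^{2m}}=1,1,2,5,14$ for $m=0,\dots,4$. Let $\psi_a$ be the $SU(2)$ character of dimension $a+1$. Then

$$
\int_{SO(4)}\mathrm{ch}_{[a,b]}\prod_i\tau_{\nu_i}=w_a(\nu)w_b(\nu),\qquad w_a(\nu)=\overline{\psi_a\prod_i(z^{\nu_i}+z^{-\nu_i})}. \tag{16}
$$

On the component $\det x=-1$, the eigenvalues are $1,-1,z,z^{-1}$, again with the $SU(2)$ measure. There $\mathrm{ch}_{L_j}=\psi_j$.

**Flavor traces.** First take all background blocks to be traceless, and let $\sigma$ have cycle type $\mu$. The projection onto $C$-even terms gives

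$$
\Phi^\pm(\mu)=\tfrac12\big[A(\mu)\mp A_C(\mu)\big],\qquad
A(\mu)=\int_{SU(N_f)}|\operatorname{tr}h|^2\prod_i\big(|\operatorname{tr}h^{\mu_i}|^2-1\big). \tag{17}
$$

The upper sign applies when $n_f$ is even. The quantity $A_C$ is the same integral with the map $X\mapsto hX^Th^{-1}$ in place of the adjoint action.

For $N_f=3$, $A$ follows from $\int\prod_i|\operatorname{tr}h^{\nu_i}|^2=\sum_\lambda\chi^\lambda(\nu)^2$. The sum runs over symmetric-group characters with at most three rows.

The square of the twisted map is conjugation by $hh^*$. This matrix has eigenvalues $1,z,z^{-1}$, distributed with the $SU(2)$ measure. Hence

$$
A_C(\mu)=\overline{(1+y)\prod_i\theta_{\mu_i}},\qquad
\theta_m=\begin{cases}z^m+z^{-m},&m\text{ odd},\\(1+z^{m/2}+z^{-m/2})^2-1,&m\text{ even}.\end{cases} \tag{18}
$$

For $N_f=2$, transposition acts on the triplet as minus a rotation. Put $S(\mu)=\int_{SO(3)}\prod_i\operatorname{tr}h^{\mu_i}$. Then $(\Phi^+,\Phi^-)$ equals $(S(\mu),S(\mu\cup1))$ for odd $|\mu|$, and the reversed pair for even $|\mu|$.

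Singlet components are restored by deleting cycles. Always delete the cycles of $\eta$. Then sum $\Phi^\pm$ over all ways of keeping or deleting each cycle of $\chi$ and, for $N_f=2$, each cycle of $f$. The sign $\pm$ is fixed by the original $n_f$. The result is $\Phi(\sigma)$.

**Example.** Take the content $u^4$ and the identity permutation. Then

$$
Z=t^4\tau_1^4\Big[1+3t\tau_1+\tfrac12t^2(9\tau_1^2+3\tau_2)+\cdots\Big].
$$

By Eq. (16), the multiplets $T_2$, $T_1$ and $T_0$ contribute $3$, $3\cdot20$ and $(9\cdot45+3\cdot3)/2$ to $\Lambda_6^T$. Their sum is $270$.

Over the five classes of $S_4$, one finds $\Lambda_6^T=(270,6,-14,0,0)$. For three flavors, $\Phi=(19,-3,-5,1,1)$. Equation (13) gives $(5130-108+210)/24=218$ terms.

The Appendix lists all traces needed through NNLO, and Table II gives their sums.

**Table II.** Numbers of independent single-vector-meson terms. The values of Ref. [8] are shown in brackets where they differ.

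| | $SU(2)$ normal | $SU(2)$ anomalous | $SU(3)$ normal | $SU(3)$ anomalous |
|---|---|---|---|---|
| $N_T(2)$ | 3 | 0 | 2 | 0 |
| $N_L(4)$ | 2 | 3 | 2 | 4 |
| $N_T(4)$ | 19 | 12 | 27 | 18 |
| $N_L(6)$ | 60 | 30 | 107 | 77 |
| $N_T(6)$ | 328 | 229 | 730 | 665 |
| $N_L(8)$ | 1014 | 675 | 3072 | 2635 |
| Tensor, NLO ($p^4$) | 21 | 15 | 29 | 22 |
| Vector, NLO ($p^5$) | **79** [81] | 42 | **134** [136] | 95 |
| Tensor, NNLO ($p^6$) | **388** [393] | **259** [409] | **837** [847] | **742** [1325] |
| Vector, NNLO ($p^7$) | **1342** | **904** | **3802** | **3300** |

### B. LO

The terms counted by $N_T(2)$ are $i\langle W^{\mu\nu}u_\mu u_\nu\rangle$ and the mixing terms with one $f$. Also, $N_L(2)=0$.

The contents contributing to $N_L(4)$ are $u^2$, $u^3$ and $uf$. Their Lorentz traces are $(4,0)$, $(1,-1,1)$ and $1$. They give $2,1,2$ terms for two flavors and $2,2,2$ terms for three.

Equation (12) then gives eight LO vector-field terms in both cases, in agreement with Ref. [8].

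### C. NLO

Six of the eight NLO numbers agree with the computer calculation of Ref. [8]. These are all four tensor-field numbers and both anomalous vector-field numbers.

Each normal vector-field list of Ref. [8] exceeds our count by two, so these lists are not independent in the sense of Sec. II B. For three flavors the total is 229.

### D. NNLO

The tensor-field Lagrangian has 647 terms for two flavors and 1579 for three. The three-flavor list of Ref. [8] exceeds this by 593 terms, of which 583 are anomalous. Its two-flavor entries also exceed ours, and they do not add up to its printed total of 882. Our argument fixes the number of independent terms, but does not identify individual redundant entries in those lists.

The vector-field Lagrangian has 2246 terms for two flavors and 7102 for three. By Eq. (12), these are also the numbers of single-vector HLS terms at $\mathcal O(p^8)$.

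The arithmetic can be checked in two ways. First, every group average in Eq. (13) must be an integer. Second, one can count currents modulo gradients and $\Box$ without separating the multiplets. This gives

$$
\Lambda_n^T+\Lambda_{n+2}^L=[t^{n+1}]\,(1-t^2)\int_{O(4)}(\det x)^{n_u+n_\eta}\,\frac{(\tau_1-t)Z_\sigma}{\det(1-tx)} . \tag{19}
$$

In the example above, the right side is $1240-126-60+3=1057$ for $n=6$. This equals $270+787$ from Table IV.

## VII. Relations among the three representations

We now allow any number of vector mesons. Fix $M$, $g\ne0$ and the pion decay constant $F$, and consider

$$
\mathcal L=\mathcal L_{V\text{ or }W}+\tfrac14F^2\langle u_\mu u^\mu+\chi_+\rangle+I,\qquad I=\sum_iC_iO_i . \tag{20}
$$

The sum contains finitely many terms of each degree. Its degree-two terms are the mixing terms of Theorem 1 and a basis of the bilinears in $f_\pm$ and $\chi_\pm$.

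In each higher degree, the $O_i$ are a basis of the linearized quotient. We use Theorem 1 where it applies. Elsewhere we choose any basis consisting of terms with definite multiplets, including the terms without vector mesons.

By Secs. IV and V, the same labels $i$ serve in all three representations. In the HLS case, $\sum_iC_i^{\rm HLS}O_i$ is added to the LO HLS Lagrangian, with $\hat\alpha_\parallel$ in place of $V$.

Assign *weight* 2 to each vector meson and weight 3 to each background block. Derivatives have weight zero.

**Theorem 2.** There are bijections among the LECs of the three representations that preserve the tree-level generating functional of the sources. They have the form

$$
C_i^V=(-1)^{n_L}M^{\,n_L-n_T}\,C_i^W+P_i(C^W)=(g/\sqrt2)^{\,n_L+n_T}\,C_i^{\rm HLS}+P_i'(C^{\rm HLS}). \tag{21}
$$

The polynomials $P_i$ and $P_i'$ involve only LECs of strictly lower weight than $O_i$.

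*Proof.* We first show that reduction to the basis is triangular in the weight. Let $Y$ have degree at least two, so that its weight is $w\ge4$.

Shifting $V$ by $Y$ changes $\mathcal L_V$ by $\langle E_V\cdot Y\rangle$, which has weight $w+2$. Every other change has weight at least $w+3$.

The shift $U\to ue^{iY}u$ changes the LO pseudoscalar Lagrangian by a multiple of $\langle E_uY\rangle$, which has weight $w+3$. Up to a compensating rotation, it changes $u_\mu$ by $-\nabla_\mu Y$ at lowest weight. All other variations of the blocks and the connection contain $Y$ and a further block. The block $u_\mu$ occurs in $I$ only in terms of weight at least seven, where $f_-$ is kept as a block in the bilinears. Every other change therefore has weight at least $w+4$.

Commutators of derivatives also raise the weight. Thus each weight can be reduced to the basis by local redefinitions that otherwise affect only higher weights. We fix one such procedure.

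Next, take the first-order Lagrangian of Ref. [13] with the interaction $I[W]$:

$$
\tfrac14M^2\langle W_{\mu\nu}W^{\mu\nu}\rangle+\tfrac12M^2\langle V_\mu V^\mu\rangle-\tfrac12M\langle W^{\mu\nu}\hat V_{\mu\nu}\rangle+I[W]. \tag{22}
$$

Eliminating $V$ gives exactly $\mathcal L_W+I[W]$. To eliminate $W$ instead, iterate

$$
W=\frac{\hat V}M-\frac2{M^2}\frac{\delta I}{\delta W}.
$$

The result is $\mathcal L_V+I[\hat V/M]$ plus trees of vertices of $I$ joined by contact propagators.

Every vertex has weight at least five, and each joining removes weight four. A tree with several vertices therefore has higher weight than each of them, and only finitely many trees have a given weight. The only such tree of degree two joins two mixing vertices and is bilinear in $f$.

Now reduce the result to the basis. By Eq. (9), $O_i^W[\hat V/M]$ equals $(-1)^{n_L}M^{n_L-n_T}O_i^V$ up to EOM terms. This proves the first equality in Eq. (21).

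The second equality follows from Eq. (10) and the same reduction. The fixed interactions in the LO HLS Lagrangian contribute to $P_i'$.

All diagonal coefficients in Eq. (21) are nonzero, so both maps can be inverted weight by weight. Each step is either a local field redefinition or the elimination of a field by its own EOM. Neither changes the stationary value of the action, which is the tree-level generating functional. ∎

For $I=\langle W^{\mu\nu}J_{\mu\nu}\rangle$ with $J$ independent of $W$, the iteration stops after one step. It gives

$$
\mathcal L_V+\langle\hat V^{\mu\nu}J_{\mu\nu}\rangle/M-\langle J^{\mu\nu}J_{\mu\nu}\rangle/M^2,
$$

which is the known result of Ref. [3].

Equation (11) explains why a comparison at fixed order, as attempted in Ref. [8], cannot succeed. The eight single-vector HLS terms of order $p^4$ for three flavors correspond to two tensor-field terms of order $p^2$ and six of order $p^4$. The correspondence preserves the multiplets, but shifts the chiral order.

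## VIII. Conclusions and discussions

The vector-field, tensor-field and HLS Lagrangians share one basis, in which primaries of the background fields are contracted with longitudinal and transverse vector meson multiplets. For single-vector-meson vertices, this basis is complete and independent at every order, and Eqs. (12)–(18) count its members. The NNLO tensor-field Lagrangian is considerably smaller than previously reported. The independent LECs of the three representations are in one-to-one correspondence for all numbers of vector mesons.

Two classes of multi-vector vertices lie outside Theorem 1: those with no background block and those with a single $f_+$. Theorem 2 includes them, but we have not given explicit bases for them. We have also not evaluated the numbers of multi-vector terms, so the NNLO HLS totals of Ref. [8] are not tested here.

## Appendix: Traces through NNLO

Conjugacy classes are ordered as follows:

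- $S_2$: $1^2,\,2$
- $S_3$: $1^3,\,21,\,3$
- $S_4$: $1^4,\,21^2,\,2^2,\,31,\,4$
- $S_5$: $1^5,\,21^3,\,2^21,\,31^2,\,32,\,41,\,5$
- $S_6$: $1^6,\,21^4,\,2^21^2,\,2^3,\,31^3,\,321,\,3^2,\,41^2,\,42,\,51,\,6$
- $S_7$: $1^7,\,21^5,\,2^21^3,\,2^31,\,31^4,\,321^2,\,32^2,\,3^21,\,41^3,\,421,\,43,\,51^2,\,52,\,61,\,7$

For a product of two groups, the class of the first factor runs fastest.

**Table III.** Flavor traces from Eqs. (17) and (18).

| Size of $\mu$ | $\Phi^+$, $SU(2)$ | $\Phi^-$, $SU(2)$ | $\Phi^+$, $SU(3)$ | $\Phi^-$, $SU(3)$ |
|---|---|---|---|---|
| 0, 1 | 0 | 1 | 0 | 1 |
| 2 | 1,−1 | 1,1 | 1,−1 | 2,2 |
| 3 | 1,−1,1 | 3,1,0 | 4,−2,1 | 6,2,0 |
| 4 | 6,0,−2,0,0 | 3,1,3,0,1 | 19,−3,−5,1,1 | 21,3,9,0,1 |
| 5 | 6,0,−2,0,0,0,1 | 15,3,3,0,0,1,0 | 86,−4,−10,2,2,0,1 | 91,5,11,1,−1,1,1 |
| 6 | 36,6,0,−6,0,0,0,0,−2,1,0 | 15,3,3,7,0,0,3,1,1,0,1 | 421,−1,−15,−29,4,2,1,1,−1,1,1 | 426,14,18,46,3,−1,3,2,2,1,1 |
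| 7 | 36,6,0,−6,0,0,0,0,0,−2,0,1,1,0,1 | not needed | 2143,41,−21,−59,10,2,6,1,3,−3,0,3,1,1,1 | not needed |

In Tables IV and V, each cell lists the Lorentz traces (15). After the arrow come the resulting numbers of terms (13), first for $SU(2)$ and then for $SU(3)$. Empty cells and omitted contents contribute zero.

**Table IV.** Normal terms.

| Content | $\Lambda_4^T$ | $\Lambda_6^L$ | $\Lambda_6^T$ | $\Lambda_8^L$ |
|---|---|---|---|---|
| $u^2$ | 5,−1 → 3; 3 | 9,−1 → 5; 5 | 9,−1 → 5; 5 | 14,0 → 7; 7 |
| $u^4$ | 6,0,−2,0,0 → 2; 6 | 51,5,−1,0,−1 → 13; 37 | 270,6,−14,0,0 → 71; 218 | 787,33,3,4,1 → 196; 598 |
| $u^6$ | | | 45,3,1,−9,0,0,0,1,−1,0,0 → 4; 31 | 570,54,14,2,0,0,−3,4,0,0,−1 → 35; 318 |
| $u^2f$ | 3,1 → 7; 10 | 13,1 → 27; 40 | 49,5 → 103; 152 | 88,0 → 176; 264 |
| $u^4f$ | | | 21,1,5,0,1 → 21; 88 | 188,10,0,−1,0 → 151; 725 |
| $f^2$ | 1,−1 → 1; 1 | 2,0 → 1; 1 | 3,−1 → 2; 2 | 4,0 → 2; 2 |
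| $u^2f^2$ | | | 10,−2,0,−4 → 27; 54 | 59,3,5,1 → 131; 273 |
| $f^3$ | | | 6,2,0 → 14; 8 | 14,0,−1 → 23; 14 |
| $u^2\chi$ | 1,−1 → 2; 4 | 7,1 → 6; 16 | 16,−2 → 18; 43 | 42,2 → 40; 102 |
| $u^4\chi$ | | | 6,0,−2,0,0 → 4; 30 | 66,8,2,0,0 → 32; 271 |
| $f\chi$ | 1 → 4; 3 | 1 → 4; 3 | 2 → 8; 6 | 2 → 8; 6 |
| $u^2f\chi$ | | | 3,1 → 17; 43 | 19,1 → 97; 259 |
| $f^2\chi$ | | | 1,−1 → 3; 4 | 5,1 → 9; 11 |
| $\chi^2$ | | 1,−1 → 1; 1 | | 2,0 → 1; 1 |
| $u^2\chi^2$ | | | 1,−1,1,−1 → 4; 10 | 10,2,4,0 → 22; 64 |
| $f\chi^2$ | | | 1,1 → 7; 7 | 2,0 → 10; 11 |
| $\chi^3$ | | | | 2,0,−1 → 1; 2 |
| $u^3\eta$ | | 3,1,0 → 0; 1 | 20,0,−1 → 3; 13 | 91,9,1 → 11; 52 |
| $u^5\eta$ | | | | 15,3,3,0,0,1,0 → 0; 6 |
| $uf\eta$ | | 1 → 2; 2 | 6 → 12; 12 | 14 → 28; 28 |
| $u^3f\eta$ | | | | 6,0,0 → 6; 21 |
| $uf^2\eta$ | | | | 3,1 → 4; 5 |
| $u\chi\eta$ | | 1 → 1; 1 | 2 → 2; 2 | 9 → 9; 9 |
| $u^3\chi\eta$ | | | | 3,1,0 → 3; 9 |
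| $uf\chi\eta$ | | | | 1 → 6; 8 |
| $u\chi^2\eta$ | | | | 1,1 → 1; 2 |
| $u^2\eta^2$ | | | 1,−1,1,−1 → 1; 1 | 10,2,4,0 → 3; 3 |
| $f\eta^2$ | | | 1,1 → 2; 1 | 2,0 → 2; 1 |
| **Sum** | 19; 27 | 60; 107 | 328; 730 | 1014; 3072 |

**Table V.** Anomalous terms.

| Content | $\Lambda_4^T$ | $\Lambda_6^L$ | $\Lambda_6^T$ | $\Lambda_8^L$ |
|---|---|---|---|---|
| $u^3$ | 14,0,−1 → 2; 9 | 24,−2,0 → 5; 18 | 114,0,0 → 19; 76 | 122,−6,−1 → 23; 87 |
| $u^5$ | | 10,−2,−2,1,1,0,0 → 1; 11 | 200,8,0,−1,−1,0,0 → 10; 140 | 880,−8,−16,1,1,0,0 → 48; 654 |
| $u^7$ | | | | 91,1,−5,−7,1,1,1,1,1,−1,1,1,1,−1,0 → 2; 51 |
| $uf$ | 3 → 6; 6 | 2 → 4; 4 | 6 → 12; 12 | 3 → 6; 6 |
| $u^3f$ | | 6,0,0 → 6; 21 | 66,2,0 → 68; 234 | 216,2,0 → 218; 759 |
| $u^5f$ | | | | 45,3,1,0,0,1,0 → 14; 166 |
| $uf^2$ | | 3,−1 → 5; 7 | 18,0 → 27; 36 | 35,−3 → 54; 73 |
| $u^3f^2$ | | | | 21,1,0,−3,−3,0 → 35; 158 |
| $uf^3$ | | | | 10,0,1 → 27; 35 |
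| $u\chi$ | 1 → 1; 1 | | 2 → 2; 2 | |
| $u^3\chi$ | | 1,−1,1 → 2; 7 | 20,0,−1 → 23; 76 | 51,−5,0 → 62; 208 |
| $u^5\chi$ | | | | 10,−2,−2,1,1,0,0 → 3; 51 |
| $uf\chi$ | | 1 → 6; 8 | 6 → 36; 48 | 10 → 60; 80 |
| $u^3f\chi$ | | | | 6,0,0 → 24; 112 |
| $uf^2\chi$ | | | | 3,−1 → 18; 37 |
| $u\chi^2$ | | | 2,0 → 3; 6 | 1,−1 → 2; 4 |
| $u^3\chi^2$ | | | | 1,−1,1,1,−1,1 → 3; 18 |
| $uf\chi^2$ | | | | 1,1 → 10; 20 |
| $u^2\eta$ | 1,−1 → 1; 1 | 2,0 → 1; 1 | 16,−2 → 9; 9 | 15,−1 → 8; 8 |
| $u^4\eta$ | | | 6,0,−2,0,0 → 2; 6 | 43,−5,−1,1,1 → 11; 39 |
| $f\eta$ | 1 → 2; 1 | | 2 → 4; 2 | |
| $u^2f\eta$ | | | 3,1 → 7; 10 | 17,−1 → 33; 50 |
| $f^2\eta$ | | | 1,−1 → 1; 1 | 5,−1 → 3; 3 |
| $u^2\chi\eta$ | | | 1,−1 → 2; 4 | 3,−1 → 4; 9 |
| $f\chi\eta$ | | | 1 → 4; 3 | 1 → 4; 3 |
| $u^3\eta^2$ | | | | 1,−1,1,1,−1,1 → 1; 2 |
| $uf\eta^2$ | | | | 1,1 → 2; 2 |
| **Sum** | 12; 18 | 30; 77 | 229; 665 | 675; 2635 |
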